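\documentclass[12pt]{amsart}

\usepackage{amssymb}
\usepackage{fullpage}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{section}

\newcommand{\Z}{{\mathbb Z}}
\newcommand{\PP}{{\mathcal P}}

\begin{document}

\title[The Erd\H{o}s primitive set conjecture]{A short elementary proof of the\\ Erd\H{o}s primitive set conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Erd\H{o}s conjectured, and Lichtman proved, that the primes maximize $\sum_{a\in A}1/(a\log a)$ among sets $A$ of integers greater than $1$ in which no element divides another. We give a self-contained proof of about one page. It simplifies the recent von Mangoldt chain proof of Alexeev, Barreto, Li, Lichtman, Price, Shah, Tang, and Tao, and needs no zeta function, no Markov chains, no prior estimates for primes, and no numerical computation. The only arithmetic input is the identity $\log n=\sum_{q\mid n}\Lambda(q)$, which is used twice.
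\end{abstract}

\maketitle

\section{Introduction}

Call a set $A\subset\Z_{>1}$ {\it primitive} if $a\nmid a'$ whenever $a,a'$ are distinct elements of $A$. The basic example is the set $\PP$ of primes. Others are the set of products of $k$ primes for a fixed $k$, and the block $\{N+1,\ldots,2N\}$. In 1935 Erd\H{o}s \cite{Erdos35} showed that there is an absolute upper bound for
\begin{align*}
f(A):=\sum_{a\in A}\frac{1}{a\log a}
\end{align*}
when $A$ is primitive. He later conjectured that the best such bound is $f(\PP)=1.6366\cdots$. Erd\H{o}s and Zhang \cite{EZ} obtained $1.84$, Lichtman and Pomerance \cite{LP} obtained $e^\gamma=1.781\cdots$, and in 2022 Lichtman \cite{Lichtman} settled the conjecture.

\begin{theorem}[Lichtman]\label{thm:EPS}
Every primitive set $A$ satisfies $f(A)\le f(\PP)$.
\end{theorem}

The proof in \cite{Lichtman} compares $f(A)$ with the densities of certain disjoint sets of multiples. It relies on the explicit form of Mertens' product theorem due to Rosser and Schoenfeld \cite{RS}, on a computation over the first $10^8$ odd primes, and on a separate analysis of the even elements of $A$.

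The simplest earlier proof known to us was given in 2026 by Alexeev, Barreto, Li, Lichtman, Price, Shah, Tang, and Tao \cite{chains}, by a method suggested by output of GPT-5.4 Pro. They study the Markov chain that moves from $n$ to $n/q$ with probability $\Lambda(q)/\log n$, and their proof has two halves. The analytic half \cite[Lemmas 3.2, 3.3(ii)]{chains} shows that the Dirichlet eta function is monotone, using its Mellin representation and a coupling of gamma random variables. This gives $-\zeta'(1+u)/\zeta(1+u)\le (\log 2)/(2^u-1)$ for $u>0$, which a Laplace transform and a series estimate turn into a bound for
\begin{align}\label{eq:defS}
S(m):=\sum_{q\ge2}\frac{\Lambda(q)}{mq\log^2(mq)}\qquad(m\ge2).
\end{align}
The probabilistic half modifies the chain at prime powers, checks that the weight $1/(n\log n)$ is sub-invariant for the modified chain, and passes to the adjoint upward chain, which meets a primitive set at most once.

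The new observation of this note is that the analytic half can be replaced by a two-line argument about decreasing sequences (Lemma \ref{lem:blocks}) and one elementary integral. In place of the probabilistic half we rearrange a finite sum. Like the proof in \cite{chains}, ours gives a sharper statement, in terms of the set $\PP(A)$ of primes that divide some element of $A$.

\begin{theorem}\label{thm:local}
Every primitive set $A$ satisfies $f(A)\le f(\PP(A))$.
\end{theorem}

\subsection*{Notation}
The letter $p$ denotes a prime, while $j,k,m,n,q$ denote positive integers. We write $f(n)=1/(n\log n)$ for $n>1$, and $\log^k x=(\log x)^k$. The von Mangoldt function $\Lambda(q)$ equals $\log p$ if $q=p^k$, and vanishes if $q$ is not a prime power. Unique factorization gives
\begin{align}\label{eq:mangoldt}
\sum_{q\mid n}\Lambda(q)=\log n.
\end{align}

\subsection{Proof outline of Theorem \ref{thm:EPS}}

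Take $A$ finite, and let $B$ consist of the proper divisors $m>1$ of its elements. By \eqref{eq:mangoldt}, each $n\in A\cup B$ can share out its weight $f(n)$ among its proper divisors, giving the fraction $\Lambda(q)/\log n$ to $n/q$. The total given out is $f(A)+f(B)$, and all of it lands in $B\cup\{1\}$. An element $m\in B$ receives at most $S(m)$, which is a little less than $f(m)$ by Proposition \ref{prop:S}. The integer $1$ receives at most $f(\PP)$ from the primes. It also receives a small amount from the higher powers of each $p\in B$, and this fits into the gap between $S(p)$ and $f(p)$. So $f(A)+f(B)\le f(\PP)+f(B)$.

Several ideas here are taken from \cite{chains}: sharing weight by means of $\Lambda$, comparing $S(m)$ with $f(m)$, and paying for prime powers out of the difference. That paper also points out that its chains can be recast as flows, and our count is the conservation law for such a flow on $A\cup B$. Our contribution is the proof of Proposition \ref{prop:S}, and the short argument that results. No theorem from the papers cited is used below.

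\section{Preliminaries on von Mangoldt sums}

We begin with a weighted form of Chebyshev's classical device of summing \eqref{eq:mangoldt} over $n$ (see \cite[\S3]{Diamond}).

\begin{lemma}\label{lem:blocks}
Let $w_2\ge w_3\ge\cdots\ge0$ be summable, and put $F(q)=\sum_{n\ge q}w_n$. Then
\begin{align*}
\sum_{q\ge2}\frac{\Lambda(q)}{q}F(q)\ \le\ \sum_{n\ge2}w_n\log n.
\end{align*}
\end{lemma}
\begin{proof}
Cut the series for $F(q)$ into blocks of $q$ consecutive terms. Each block starts with its largest term $w_{jq}$, so $F(q)\le q\sum_{j\ge1}w_{jq}$. As all terms are nonnegative, \eqref{eq:mangoldt} gives
\[
\sum_{q\ge2}\frac{\Lambda(q)}{q}F(q)\ \le\ \sum_{q\ge2}\sum_{j\ge1}\Lambda(q)\,w_{jq}
\ =\ \sum_{n\ge2}w_n\sum_{q\mid n}\Lambda(q)\ =\ \sum_{n\ge2}w_n\log n.\qedhere
\]
\end{proof}

This yields the one estimate that we need for the sum \eqref{eq:defS}.

\begin{proposition}\label{prop:S}
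For every $m\ge2$,
\begin{align*}
S(m)+\frac{f(m)}{4(m-1)}\ \le\ f(m).
\end{align*}
\end{proposition}
\begin{proof}
Apply Lemma \ref{lem:blocks} to the positive decreasing sequence
\begin{align*}
w_n=\int_n^{n+1}\frac{2\,dt}{t\log^3(mt)},\qquad\text{for which}\quad F(q)=\frac{1}{\log^2(mq)}.
\end{align*}
Since $\log n\le\log t$ for $t\in[n,n+1]$, we obtain
\begin{align}\label{eq:integral}
S(m)\ \le\ \frac1m\int_2^\infty\frac{2\log t}{t\log^3(mt)}\,dt
\ =\ \frac{1}{m\log m}\bigg[\frac{\log^2 t}{\log^2(mt)}\bigg]_{t=2}^{\infty}
\ =\ f(m)\Big(1-\frac{\log^2 2}{\log^2(2m)}\Big).
\end{align}
It remains to note that $\log(2x)/\log 2\le 2\sqrt{x-1}$ for real $x\ge2$. Indeed, the two sides agree at $x=2$, and their derivatives satisfy $1/(x\log 2)<2/x\le1/\sqrt{x-1}$.
\end{proof}

\section{Deduction of Theorems \ref{thm:EPS}, \ref{thm:local}}

Since $\PP(A)\subset\PP$, it is enough to prove the second theorem.

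\begin{proof}[Proof of Theorem \ref{thm:local}]
We may take $A$ finite, because $f(A)$ is the supremum of $f(A')$ over finite $A'\subset A$, and $\PP(A')\subset\PP(A)$. Consider the finite set
\begin{align*}
B=\{m>1\;:\;m\mid a\text{ and }m\ne a\text{ for some }a\in A\},
\end{align*}
which is disjoint from $A$ by primitivity. For $n>1$, dividing \eqref{eq:mangoldt} by $n\log^2n$ gives
\begin{align*}
f(n)=\sum_{\substack{mq=n\\ q\ge2}}\frac{\Lambda(q)}{mq\log^2(mq)}.
\end{align*}
If $n\in A\cup B$, then every term on the right has $m=1$ or $m\in B$. Summing over these $n$ and grouping the terms by $m$, we find
\begin{align}\label{eq:count}
f(A)+f(B)\ \le\ \sum_{q\in A\cup B}\frac{\Lambda(q)}{q\log^2q}\ +\ \sum_{m\in B}S(m).
\end{align}
Only prime powers $q=p^k$ contribute to the first sum, and each contributes $f(p)/(k^2p^{k-1})$. The terms with $k=1$ add up to $f(\PP(A))$. A term with $k\ge2$ can occur only if $p\in B$, and for each such $p$ these terms add up to at most
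\begin{align}\label{eq:powers}
\sum_{k\ge2}\frac{f(p)}{k^2p^{k-1}}\ \le\ \frac{f(p)}{4}\sum_{k\ge2}\frac{1}{p^{k-1}}\ =\ \frac{f(p)}{4(p-1)}.
\end{align}
Therefore, by \eqref{eq:count} and Proposition \ref{prop:S},
\begin{align*}
f(A)+f(B)\ \le\ f(\PP(A))+\sum_{m\in B}\Big(S(m)+\frac{f(m)}{4(m-1)}\Big)\ \le\ f(\PP(A))+f(B).
\end{align*}
Subtracting the finite quantity $f(B)$ gives the theorem.
\end{proof}

\begin{remark}
The convergence of $f(\PP)$ was not assumed, and it follows from Proposition \ref{prop:S}. Since $\log(2p)\le2\log p$, the term $q=p$ of $S(2)$ is at least $f(p)/8$, so $f(\PP)\le8S(2)<\infty$. Thus the argument also recovers the uniform bound of Erd\H{o}s \cite{Erdos35}.
\end{remark}

\begin{remark}
The proof determines the case of equality. Suppose that $A$ contains a composite number $a$, and fix a prime $p\mid a$. For every finite subset of $A$ containing $a$ we have $p\in B$, and the term $k=3$ shows that \eqref{eq:powers} holds with at least $(\frac14-\frac19)f(p)/p^2$ to spare. This amount does not depend on the subset, so $f(A)<f(\PP(A))$. Hence $f(A)=f(\PP)$ only when $A=\PP$.
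\end{remark}

\section{Closing remarks}

It may be useful to see why the zeta function can be avoided. Write $m=2^x$. The analytic argument of \cite[Lemma 3.3(ii)]{chains} gives $S(m)/f(m)\le1-1/(2x+1)$, whereas \eqref{eq:integral} gives the weaker bound $1-1/(x+1)^2$. By \eqref{eq:powers}, however, the prime powers call only for a saving of order $2^{-x}$. In \eqref{eq:integral} the integral taken from $t=1$ would give exactly $f(m)$, so the whole saving comes from the fact that the sum over $q$ starts at $2$, and this is already enough.

We have confined ourselves to the primitive set conjecture. Among its relatives, one may ask whether $f(A)\le f(p)$ when all elements of a primitive set $A$ have least prime factor $p$. This was proved for odd $p$ in \cite{Lichtman} and for $p=2$ in \cite{chains}. The latter paper also proves the odd Banks--Martin conjecture, and the conjecture of Erd\H{o}s, S\'ark\"ozy, and Szemer\'edi that $f(A)\le1+o(1)$ as $\min A\to\infty$. These results are neither used nor reproved here. It would be interesting to know whether variants of Lemma \ref{lem:blocks} simplify their proofs as well.

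\end{document}
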